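\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\KL}[2]{\mathsf{KL}(#1\,\|\,#2)}
\newcommand{\hel}{\mathsf h}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Gap}{Gap}
\allowdisplaybreaks

\title{Last-iterate Policy Optimization in Zero-Sum Markov Games\\ with Optimal Dependence on the Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study policy optimization methods for two-player zero-sum Markov games that run in a single loop, treat the players symmetrically, and converge in the last iterate. For discounted games with state space $\cS$ and effective horizon $H=1/(1-\gamma)$, Cen, Chi, Du and Xiao gave such a method that reaches an $\epsilon$-Nash equilibrium in $\tO(|\cS|H^5/\epsilon)$ iterations. We improve this in two steps. First, their algorithm, unchanged, needs only $\tO(H^3/\epsilon)$ iterations, because it tolerates a learning rate of order $1/H$. Larger rates make the equilibrium unstable. Second, we give a single-loop symmetric quasi-Newton method, with two first-order queries per iteration, whose last iterate needs only $\tO(H^{7/3}/\epsilon^{2/3})$ iterations in both discounted and episodic games. The exponent $2/3$ is optimal among deterministic first-order methods. Both results follow from linear convergence to the equilibrium of the entropy-regularized game.
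\end{abstract}

\section{Introduction}

Zero-sum Markov games \cite{shapley} are the basic model of competition in reinforcement learning. At every state the players face a matrix game whose payoffs depend on their future play. A learning method must therefore solve many matrix games while those games are changing. This paper asks how much that coupling costs.

\subsection{Policy optimization for competitive RL}

One approach is to freeze the value function, solve the resulting matrix games, and repeat. With an entropy-regularized solver, this nested scheme finds an $\epsilon$-Nash equilibrium (NE) in $\tO(H^3/\epsilon)$ iterations \cite{cwc}. Single-loop methods instead let policies and values evolve together. Wei et al.\ \cite{wei} obtained last-iterate convergence by pairing optimistic gradient steps with a slow critic.

Cen, Chi, Du and Xiao \cite{ccdx} paired a slow critic with entropy-regularized optimistic multiplicative weights (OMWU). They proved linear convergence to the quantal response equilibrium (QRE) for learning rates up to $1/(32000|\cS|H^3)$. To our knowledge, the resulting $\tO(|\cS|H^5/\epsilon)$ is the best instance-independent bound for a single-loop symmetric method with last-iterate convergence. They asked whether larger learning rates are possible without knowledge of the instance. A second question comes from matrix games, whose first-order complexity is now known to be $\widetilde\Theta(\epsilon^{-2/3})$ \cite{kos26,ks}. That upper bound uses several nested loops. Can the last iterate of a single loop attain it, and can it do so in Markov games?

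\subsection{Our contributions}

We answer both questions affirmatively; see Table~\ref{tab}. Let $\tau$ denote the regularization parameter.
\begin{itemize}
\item For $\tau\le 1/H$, the range used to compute an NE, the algorithm of \cite{ccdx} converges with a learning rate of order $1/H$ (Theorem~\ref{thm:omwu}). This saves a factor $|\cS|H^2$. The key observation is that the two players move by comparable amounts, up to a telescoping term.
\item A new method finds an $\epsilon$-QRE in $\tO(H^{5/3}\tau^{-2/3}\log\frac1\epsilon)$ iterations and an $\epsilon$-NE in $\tO(H^{7/3}\epsilon^{-2/3})$ iterations (Theorems~\ref{thm:main} and~\ref{thm:epi}). It learns a surrogate of each payoff matrix from first-order feedback. The key device is an anchor policy that dominates the current policy and whose movement is paid for by progress toward equilibrium.
\end{itemize}
The second result counts iterations and queries, and is not a claim about running time. Each iteration solves linear systems within a scalar step-size search, and the players share the surrogate.

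\begin{table}[t]
\centering
\begin{tabular}{llllc}
\toprule
Setting & Reference & $\epsilon$-NE & $\epsilon$-QRE & Single loop\\
\midrule
Discounted & \cite{cwc} & $H^3/\epsilon$ & $H^2/\tau$ & no\\
& \cite{ccdx} & $|\cS|H^5/\epsilon$ & $|\cS|H^4/\tau$ & yes\\
& Theorem~\ref{thm:omwu} & $H^3/\epsilon$ & $H^2/\tau$ \ (if $\tau\le1/H$) & yes\\
& Theorem~\ref{thm:main} & $H^{7/3}/\epsilon^{2/3}$ & $H^{5/3}/\tau^{2/3}$ & yes\\
\midrule
Episodic & \cite{ccdx} & $H^3/\epsilon$ & $H^2/\tau$ & yes\\
& Theorem~\ref{thm:epi} & $H^{7/3}/\epsilon^{2/3}$ & $H^{5/3}/\tau^{2/3}$ & yes\\
\bottomrule
\end{tabular}
\caption{First-order query complexity of symmetric last-iterate methods. All logarithmic factors, including those in $1/\epsilon$, are omitted.}
\label{tab}
\end{table}

\subsection{Related works}

\paragraph{Matrix games.} Mirror prox \cite{nem} and optimistic mirror descent \cite{rs} need $\tO(1/\epsilon)$ queries. Karmarkar, O'Carroll and Sidford broke this barrier \cite{kos25} and then reached $\tO(\epsilon^{-2/3})$ \cite{kos26}. This matches the lower bound of Kornowski and Shamir \cite{ks}; the preprint \cite{wf} treats randomized methods. We take from \cite{kos25,kos26} the principle that each query either advances the iterate or improves a model of the matrix in a local Frobenius norm. They control changes of that norm through multiple proximal centers and a dyadic decomposition, whereas we use one anchor. Nesting their solver inside value iteration would suggest the same exponents as Theorem~\ref{thm:main}. The content of that theorem is to reach them in one loop, with moving values and linear last-iterate convergence to the QRE.

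\paragraph{Quasi-Newton extragradient methods.} Our step-size rule is of Monteiro--Svaiter type \cite{ms}, and our surrogate update is a weighted variant of Broyden's \cite{broyden}. Jiang and Mokhtari \cite{jm} combined extragradient steps with an online-learned Jacobian in Euclidean geometry.

\paragraph{Markov games.} Averaged policies in episodic games are studied in \cite{zhang,ym}, instance-dependent linear rates in \cite{sly}, bandit feedback in \cite{cai}, and networked episodic games in \cite{ma}. Li \cite{li} gives a symmetric policy iteration. Each of its steps evaluates the joint policy and solves regularized matrix games, so its iterations are not first-order queries.

\subsection{Notations}

We write $\cH$ for entropy and $\|\cdot\|_\infty$ for the largest absolute entry. Products, powers and functions of vectors act entrywise, and $\clip_R$ truncates entries to $[-R,R]$. A vector $z=(z_\mu,z_\nu)$ has one block per player. The symbol $\propto$ means that each block is normalized to sum to one, and $\equiv$ means equality up to a constant in each block. The KL divergence between pairs is the sum over blocks. For a matrix $A$, put $J_Az=(Az_\nu,-A^\top z_\mu)$, so that $\langle z,J_Az\rangle=0$. The notation $\tO$ hides logarithms of $H,|\cA|,|\cB|,1/\tau,1/\epsilon$.

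\section{Algorithm and theory: the infinite-horizon setting}

\subsection{Problem formulation}

The game has finite state and action sets $\cS,\cA,\cB$, rewards $r(s,a,b)\in[0,1]$, a transition kernel, and discount factor $\gamma\in[0,1)$. Put $H=1/(1-\gamma)$ and $L=\max\{1,\log|\cA|+\log|\cB|\}$. For a policy pair $\zeta=(\mu,\nu)$, with $\mu$ maximizing, define
\[
V_\tau^{\mu,\nu}(s)=\mathbb E\Big[\sum_{k\ge0}\gamma^k\big(r(s_k,a_k,b_k)+\tau\cH(\mu(s_k))-\tau\cH(\nu(s_k))\big)\,\Big|\,s_0=s\Big].
\]
As in \cite{ccdx}, we assume $0<\tau\le1/L$. For $V\in\mathbb R^{\cS}$, a matrix $A$ and distributions $x,y$, let
\[
Q_V(s,a,b)=r(s,a,b)+\gamma\,\mathbb E[V(s')\mid s,a,b],\qquad f(A,x,y)=x^\top Ay+\tau\cH(x)-\tau\cH(y).
\]
The regularized game has a unique equilibrium $\zeta^\star$, the QRE, with value $V^\star$ \cite{cwc}. With $Q^\star=Q_{V^\star}$, the pair $\zeta^\star(s)$ is the saddle point of $f(Q^\star(s),\cdot,\cdot)$, and the saddle value is $V^\star(s)$.

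\paragraph{Goal.} Let $\Gap_\tau(\zeta)=\max_{s,\mu',\nu'}\big(V_\tau^{\mu',\nu}(s)-V_\tau^{\mu,\nu'}(s)\big)$. We call $\zeta$ an $\epsilon$-QRE if $\Gap_\tau(\zeta)\le\epsilon$, and an $\epsilon$-NE if $\Gap_0(\zeta)\le\epsilon$. Since $\Gap_0\le\Gap_\tau+\tau HL$, an $\epsilon/2$-QRE for $\tau=\epsilon/(2HL)$ is an $\epsilon$-NE.

\paragraph{Feedback.} A \emph{first-order query} submits $V$ and a policy pair $\zeta$, and receives $J_{Q_V(s)}\zeta(s)$ for every $s$. This is the feedback used by one iteration of \cite{ccdx}.

\subsection{Single-loop algorithm design}

\paragraph{Algorithm 1: entropy-regularized OMWU \cite{ccdx}.} Fix $\eta>0$ and let $\alpha=\eta\tau$. Start from uniform $\zeta_0=\bar\zeta_0=\bar\zeta_1$ and $V_0=\tau\log(|\cA|/|\cB|)$. For $t\ge1$, let $Q_t=Q_{V_{t-1}}$, and at every state put $g_t=J_{Q_t}\bar\zeta_t$ and
\[
\zeta_t\propto\zeta_{t-1}^{1-\alpha}\exp(\eta g_t),\qquad
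\bar\zeta_{t+1}\propto\zeta_t^{1-\alpha}\exp(\eta g_t),\qquad
V_t=(1-\alpha)V_{t-1}+\alpha f(Q_t,\bar\zeta_t).
\]

To take longer steps, a player must anticipate how the opponent's step will change its payoffs. Our second method does so with a surrogate matrix $M$ at each state. It measures the surrogate's error in a norm weighted by an anchor pair $\pi=(p,q)$. When the policy outgrows the anchor on an action, log-weight is transferred from the policy to the anchor. This keeps $\zeta\le9\pi$ and decreases $\KL{\zeta^\star}{\zeta}+\KL{\zeta^\star}{\pi}$ in proportion to the mass moved.

Let $c>0$ be a small absolute constant. Starting from $\kappa_0=8$, define the deterministic schedule
\begin{equation}\label{eq:schedule}
\tau_t=\tau+\frac{\kappa_t}{4L},\qquad
\delta_t=c\Big(\frac{L\tau_t}{H}\Big)^{2/3},\qquad
\alpha_t=\frac{c\,\delta_t}{L},\qquad
\kappa_{t+1}=\Big(1-\frac{\alpha_t}{8H}\Big)\kappa_t .
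\end{equation}

\paragraph{Algorithm 2: anchored quasi-Newton extragradient.} Start from uniform $\zeta_0=\pi_0$, with $M_0=0$ and $V_0=0$. For $t\ge0$, let $Q_t=Q_{V_t}$ and perform the following at all states in parallel. We drop $s$ and $t$ from the iterates and mark the next iterate by $+$.
\begin{enumerate}
\item \emph{Predict.} Query $J_Q\zeta$. For $\beta\in[0,\alpha_t]$, define
\[
\tilde\zeta\propto\zeta^{1-\beta}\exp\Big(\frac\beta{\tau_t}J_Q\zeta\Big),\qquad
u=\clip_c\log\frac{\tilde\zeta}{\zeta},\qquad
w\propto\tilde\zeta\exp(-u),\qquad \bar\zeta=w(1+d).
\]
Here $d$ solves the linear system
\begin{equation}\label{eq:linear}
d=\Pi_w\Big[u+\frac\beta{\tau_t}J_M(w+wd-\zeta)\Big],
\end{equation}
where $\Pi_w$ subtracts from each block its $w$-weighted mean. Put
\[
z=\bar\zeta-\zeta,\qquad D=\sum_i\min\{z_i^2/\zeta_i,\,|z_i|\}.
\]
Use $\beta=\alpha_t$ if this gives $D\le\delta_t$. Otherwise use any $\beta$ with $\delta_t/2\le D\le\delta_t$.

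\item \emph{Correct or learn.} Query $J_Q\bar\zeta$ and set $\zeta'\propto\zeta^{1-\beta}\exp(\frac\beta{\tau_t}J_Q\bar\zeta)$. If $\KL{\bar\zeta}{\zeta'}\le D/6$, \emph{accept} and keep $M^+=M$. Otherwise \emph{reject}: keep $\bar\zeta,z,D$, reset $\beta=0$ so that $\zeta'=\zeta$, and set
\begin{gather*}
y=\big((Q-M)z_\nu,\ (Q-M)^\top z_\mu\big),\qquad v=\min\{z,\zeta\}/\pi,\\
M^+=\clip_{10H}\Big(M+\frac{y_\mu v_\nu^\top+v_\mu y_\nu^\top}{9D}\Big).
\end{gather*}

\item \emph{Move the anchor.} Set
\[
\pi'=\Big(1-\frac\beta2\Big)\pi+\frac\beta2\zeta,\qquad
\phi=\max\Big\{1,\sqrt{\zeta'/(4\pi')}\Big\},\qquad
\zeta^+\propto\zeta'/\phi,\qquad\pi^+\propto\pi'\phi .
\]

\item \emph{Update the value.} Let $Z_0^\mu,Z_1^\mu,Z_2^\mu$ be the sums divided out in normalizing $\mu',\mu^+,p^+$, so that $Z_0^\mu=1$ after a rejection. Define $Z_0^\nu,Z_1^\nu,Z_2^\nu$ likewise. Set
\begin{gather*}
S_\mu=\tau_t\log(Z_0^\mu Z_1^\mu Z_2^\mu)-\beta\tau\cH(\bar\nu),\qquad
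S_\nu=\tau_t\log(Z_0^\nu Z_1^\nu Z_2^\nu)-\beta\tau\cH(\bar\mu),\\
V^+=(1-\beta/2)V+(S_\mu-S_\nu)/4.
\end{gather*}
\end{enumerate}

System \eqref{eq:linear} has a unique solution. Indeed, if $d=\frac\beta{\tau_t}\Pi_wJ_M(wd)$, then each block of $wd$ sums to zero, so $\langle wd,d\rangle=\frac\beta{\tau_t}\langle wd,J_M(wd)\rangle=0$. Thus $D$ is continuous in $\beta$ and vanishes at $\beta=0$. Bisection therefore finds a valid $\beta$, and it needs no further feedback. The vector $y$ is computed from $M$ and the difference of the two queries. The method is unchanged when the players are exchanged and the payoffs negated.

\subsection{Theoretical guarantees}

The proofs are in the appendices.

\begin{theorem}\label{thm:omwu}
There is an absolute constant $c>0$ with the following property. Suppose
\[
0<\eta\le\frac{c}{H\max\{1,H\tau\}^{1/6}},
\]
and let $\rho=\eta\tau/(4H)$. For all $t\ge0$, Algorithm 1 satisfies $\|V_t-V^\star\|_\infty\le16H(1-\rho)^t$. Moreover, for both $\zeta=\zeta_t$ and $\zeta=\bar\zeta_t$,
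\[
\max_s\KL{\zeta^\star(s)}{\zeta(s)}\le\frac{128H}{\tau}(1-\rho)^t,\qquad
\Gap_\tau(\zeta)\le\frac{2560H^4}{\tau^2}(1-\rho)^t.
\]
\end{theorem}

The contraction factor is the same as in \cite[Theorem 1]{ccdx}, but it now holds for much larger $\eta$. For $\epsilon\le1$, taking $\tau=\epsilon/(2HL)$ and $\eta=c/H$ gives an $\epsilon$-NE in $\tO(H^3/\epsilon)$ iterations.

\begin{theorem}\label{thm:main}
Let $c$ in \eqref{eq:schedule} be a sufficiently small absolute constant, and let $\rho=c^2\tau^{2/3}/(8H^{5/3}L^{1/3})$. For all $t\ge0$, Algorithm 2 is well defined and satisfies $\|V_t-V^\star\|_\infty\le8H(1-\rho)^t$ and
\[
\max_s\KL{\zeta^\star(s)}{\zeta_t(s)}\le\frac{32H}{\tau}(1-\rho)^t,\qquad
\Gap_\tau(\zeta_t)\le\frac{640H^4}{\tau^2}(1-\rho)^t.
\]
In particular, for $0<\epsilon\le H$ and $\tau=\epsilon/(2HL)$, every iterate $\zeta_t$ after the first
\[
O\Big(\frac{H^{7/3}L}{\epsilon^{2/3}}\log\frac{2HL}{\epsilon}\Big)
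\]
iterations is an $\epsilon$-NE.
\end{theorem}

The next statement shows in what sense these results are sharp. Part (c) is a direct consequence of \cite{ks}.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(a)] There is a game in which Algorithm 1 has $\|V_t-V^\star\|_\infty=H(1-\eta\tau/H)^t$ whenever $\eta\tau\le1$.
\item[(b)] For $\gamma>0$, there is a three-state game whose QRE is a linearly unstable fixed point of Algorithm 1 whenever $4/(\gamma H)<\eta\le1/\tau$.
\item[(c)] For small $\epsilon/H$, every deterministic method needs $\widetilde\Omega((H/\epsilon)^{2/3})$ first-order queries to find an $\epsilon$-NE of some game with $\mathrm{poly}(H/\epsilon)$ actions.
\end{enumerate}
\end{proposition}

\section{Algorithm and theory: the finite-horizon setting}

An episodic game has $H$ steps, with rewards in $[0,1]$ and transitions that may depend on the step. Treat each pair $(h,s)$ as a state, and let
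\[
Q_V(h,s,a,b)=r_h(s,a,b)+\mathbb E[V(h+1,s')\mid h,s,a,b],\qquad V(H+1,\cdot)=0.
\]
Values are undiscounted sums up to step $H$, and gaps are maximized over all $(h,s)$. Algorithm 2 applies as written and updates all steps simultaneously.

\begin{theorem}\label{thm:epi}
Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}(c) hold for episodic games of horizon $H$.
\end{theorem}

This improves the $\tO(H^3/\epsilon)$ bound of \cite[Theorem 2]{ccdx} in both $H$ and $\epsilon$.

\section{Discussion}

A single loop, symmetry and last-iterate convergence cost nothing in the accuracy exponent, and they require no dependence on the number of states. We have not determined the optimal dependence on the horizon: the power of $H$ multiplying $\epsilon^{-2/3}$ lies between $2/3$ and $7/3$. We also do not know whether Theorem~\ref{thm:omwu} needs the factor $(H\tau)^{1/6}$ when $\tau>1/H$. Finally, it remains open whether the rate of Algorithm 2 can be attained without a shared surrogate, or at the arithmetic cost of OMWU.

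\begin{thebibliography}{99}
\bibitem{broyden} C. G. Broyden. A class of methods for solving nonlinear simultaneous equations. \emph{Math. Comp.}, 1965.
\bibitem{cai} Y. Cai, H. Luo, C.-Y. Wei, W. Zheng. Uncoupled and convergent learning in two-player zero-sum Markov games with bandit feedback. arXiv:2303.02738.
\bibitem{ccdx} S. Cen, Y. Chi, S. S. Du, L. Xiao. Faster last-iterate convergence of policy optimization in zero-sum Markov games. arXiv:2210.01050.
\bibitem{cwc} S. Cen, Y. Wei, Y. Chi. Fast policy extragradient methods for competitive games with entropy regularization. \emph{NeurIPS}, 2021.
\bibitem{jm} R. Jiang, A. Mokhtari. Online learning guided quasi-Newton methods with global non-asymptotic convergence. arXiv:2410.02626.
\bibitem{kos25} I. Karmarkar, L. O'Carroll, A. Sidford. Solving zero-sum games with fewer matrix-vector products. arXiv:2509.04426.
\bibitem{kos26} I. Karmarkar, L. O'Carroll, A. Sidford. Solving matrix games with near-optimal matvec complexity. arXiv:2601.02347.
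\bibitem{ks} G. Kornowski, O. Shamir. The oracle complexity of simplex-based matrix games. arXiv:2412.06990, revised version.
\bibitem{li} Y. Li. Symmetric policy optimization for zero-sum Markov games. arXiv:2610.39328.
\bibitem{ma} Z. Ma. Last-iterate convergence of policy dynamics in zero-sum networked separable Markov games. arXiv:2609.08823.
\bibitem{ms} R. D. C. Monteiro, B. F. Svaiter. Iteration-complexity of a Newton proximal extragradient method for monotone variational inequalities and inclusion problems. \emph{SIAM J. Optim.}, 2012.
\bibitem{nem} A. Nemirovski. Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. \emph{SIAM J. Optim.}, 2004.
\bibitem{rs} A. Rakhlin, K. Sridharan. Optimization, learning, and games with predictable sequences. \emph{NeurIPS}, 2013.
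\bibitem{shapley} L. S. Shapley. Stochastic games. \emph{PNAS}, 1953.
\bibitem{sly} Z. Song, J. D. Lee, Z. Yang. Can we find Nash equilibria at a linear rate in Markov games? \emph{ICLR}, 2023.
\bibitem{wei} C.-Y. Wei, C.-W. Lee, M. Zhang, H. Luo. Last-iterate convergence of decentralized optimistic gradient descent/ascent in infinite-horizon competitive Markov games. \emph{COLT}, 2021.
\bibitem{wf} W. Wu, C. Fang. Randomized matvec lower bounds for simplex-based matrix games. arXiv:2610.02095.
\bibitem{ym} Y. Yang, C. Ma. $O(T^{-1})$ convergence of optimistic-follow-the-regularized-leader in two-player zero-sum Markov games. arXiv:2209.12430.
\bibitem{zhang} R. Zhang, Q. Liu, H. Wang, C. Xiong, N. Li, Y. Bai. Policy optimization for Markov games: unified framework and faster convergence. \emph{NeurIPS}, 2022.
\end{thebibliography}

\appendix

\section{Preliminaries}

Constants hidden in $O(\cdot)$ below are absolute and independent of $c$, which is chosen last.

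We treat both settings at once. Write $Q_V=r+PV$, where the substochastic kernel $P$ includes any discount. Let $\ell(s)=H$ in the discounted setting and $\ell(h,s)=H-h+1$ in the episodic setting. In both cases,
\begin{equation}\label{eq:ell}
1\le\ell\le H,\qquad (P\ell)(s,a,b)\le\ell(s)-1.
\end{equation}
Hence $\sum_{k\ge0}(P^{\mu,\nu})^k\mathbf 1\le\ell$ for the kernel $P^{\mu,\nu}$ induced by any policy pair. In particular, $|V^\star|\le2\ell$ and $\|Q^\star\|_\infty\le2H$.

For positive distributions $x,x'$, let $\hel(x,x')=\|\sqrt x-\sqrt{x'}\|_2$ and $\chi^2(x\|x')=\sum(x-x')^2/x'$. We use four standard facts, in which $u$ is any distribution.
\begin{enumerate}
\item[(F1)] If $x'=x^{1-\beta}\exp(\psi)/Z$, then $\KL{u}{x'}-(1-\beta)\KL ux=\log Z-\langle u,\psi\rangle-\beta\cH(u)$.
\item[(F2)] If $x'\propto x\exp(\psi)$ and $\|\psi\|_\infty\le1$, then $\KL x{x'}\le\sum x\psi^2$.
\item[(F3)] $\frac14\|x-x'\|_1^2\le\hel^2(x,x')\le\KL x{x'}\le\chi^2(x\|x')$. If $x\le\frac32x'$, then $\chi^2(x\|x')\le5\hel^2(x,x')$.
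\item[(F4)] $\KL u{x'}\le2\KL ux+\chi^2(x\|x')$.
\end{enumerate}
Here (F2) follows from $\exp(\psi)\le1+\psi+\psi^2$, and (F4) is Jensen's inequality applied to $\sum u\log(x^2/(x'u))$.

The following conversion is a variant of \cite[Lemmas 6 and 7]{ccdx}. All lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:gap}
For every positive policy pair $\zeta$, $\ \Gap_\tau(\zeta)\le\frac{20H^3}{\tau}\max_s\KL{\zeta^\star(s)}{\zeta(s)}$.
\end{lemma}

\section{Analysis of Algorithm 1}

Put $\omega=\eta H$. The hypothesis gives $\alpha H\le\omega\le c$ and $\omega^6H\tau\le c^6$. By induction and \eqref{eq:ell}, we have $|V_t|\le2\ell$, $\|Q_t\|_\infty\le2H$ and $|f(Q_t,\bar\zeta_t)|\le2\ell$. Therefore
\begin{equation}\label{eq:slow}
\|Q_t-Q_{t-1}\|_\infty\le4\alpha H\qquad(t\ge2).
\end{equation}
Set $g_0=0$. Up to block constants, $\tau\log\zeta_t$ is a convex combination of $g_0,\dots,g_t$. Also $\log(\zeta_t/\bar\zeta_t)\equiv\eta(g_t-g_{t-1})$. Thus all log-ratios among $\zeta_{t-1},\bar\zeta_{t-1},\zeta_t,\bar\zeta_t$ are $O(\omega)$, and all of (F3) applies to them.

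Fix a state and omit it from the notation. Define
\begin{gather*}
f_t=f(Q_t,\bar\zeta_t),\qquad e_t=\|Q_t-Q^\star\|_\infty,\qquad K_t=\KL{\nu^\star}{\nu_t},\qquad n_t=\eta^2\|g_t-g_{t-1}\|_\infty^2,\\
m_t^\mu=\hel^2(\bar\mu_t,\bar\mu_{t-1}),\qquad m_t^\nu=\hel^2(\bar\nu_t,\bar\nu_{t-1}),\qquad m_t=m_t^\mu+m_t^\nu.
\end{gather*}

\paragraph{Key lemmas.} The first lemma bounds the min player's regret. Its error term $n_t$ involves the movement of both players, but its negative term involves only $m_t^\nu$. The second lemma bounds the total movement by $m_t^\nu$ and a telescoping difference.

\begin{lemma}\label{lem:regret}
For $t\ge2$,
\begin{align}
n_t&\le32\omega^2m_t+2\eta^2\|Q_t-Q_{t-1}\|_\infty^2,\label{eq:n}\\
\eta(f_t-V^\star-e_t)&\le(1-\alpha)K_{t-1}-K_t+n_t+n_{t-1}-m_t^\nu/4,\label{eq:regret}\\
\eta(f_t-V^\star-e_t)&\le K_t+O(m_t^\nu+n_t+n_{t-1}).\label{eq:boundary}
\end{align}
\end{lemma}

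\begin{lemma}\label{lem:balance}
For $t\ge2$ and every matrix $R$,
\[
\eta\big[f(R,\bar\zeta_t)-f(R,\bar\zeta_{t-1})\big]\ge\tfrac12m_t-11m_t^\nu-O\big(n_t+n_{t-1}+\eta^2\|R-Q_t\|_\infty^2\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:omwu}]
In this proof let $\kappa_t=16(1-\frac{\alpha}{4H})^t$ and $\theta=500\omega^2$. While $\kappa_t\ge40\theta\alpha H$, put $R_t=Q_t$ and $o_t=1/2$. Afterwards put $R_t=Q^\star$ and $o_t=1/4$. Define
\[
F_t=f(R_t,\bar\zeta_t)-V_{t-1},\qquad \Lambda_t=V_t-V^\star+\tau K_t+4\tau n_t-\theta\alpha F_t.
\]
We prove by induction on $t\ge1$ that, at every state,
\begin{equation}\label{eq:ind1}
\Lambda_t\le(\ell-o_t)\kappa_t,\qquad V_t-V^\star+\tfrac\tau2K_t+4\tau n_t\le\ell\kappa_t.
\end{equation}
The induction also carries the mirror inequalities, obtained by exchanging the players and negating the payoffs. Their proof is identical.

At $t=1$, both left sides are at most $4\ell+\tau L+O(\omega)\le6\ell$. Since $\kappa_1\ge12$, the claim holds. Also $|V_0-V^\star|\le\ell\kappa_0$. Now let $t\ge2$. The induction hypothesis gives $|V_j-V^\star|\le\ell\kappa_j$ for $j<t$. By \eqref{eq:ell}, $e_t\le(\ell-1)\kappa_{t-1}$ and $e_{t-1}=O(H\kappa_t)$.

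\emph{Step 1: one-step inequality.} The value update gives
\begin{align*}
F_t-(1-\alpha)F_{t-1}&=f(R_t,\bar\zeta_t)-(1-\alpha)f(R_{t-1},\bar\zeta_{t-1})-\alpha f_{t-1}\\
&\ge f(R_t,\bar\zeta_t)-f(R_t,\bar\zeta_{t-1})-\|R_t-R_{t-1}\|_\infty-\alpha e_{t-1}.
\end{align*}
Combine this with \eqref{eq:regret} and Lemma~\ref{lem:balance} to bound $\Lambda_t-(1-\alpha)\Lambda_{t-1}$. For $\alpha\le1/4$, the terms in $m$ and $n$ total at most
\[
\tau\Big[5n_t-2n_{t-1}-\big(\tfrac14-11\theta\big)m_t^\nu-\tfrac\theta2m_t+O(\theta)(n_t+n_{t-1})\Big].
\]
By \eqref{eq:n}, $\frac\theta2m_t\ge7n_t-14\eta^2\|Q_t-Q_{t-1}\|_\infty^2$. Hence, for small $c$,
\begin{equation}\label{eq:step}
\Lambda_t+\tfrac\tau8(m_t^\nu+n_t+n_{t-1})\le(1-\alpha)\Lambda_{t-1}+\alpha(e_t+\mathcal E_t),
\end{equation}
where
\[
\mathcal E_t=14\eta\|Q_t-Q_{t-1}\|_\infty^2+\theta\alpha e_{t-1}+O(\theta\eta)\|R_t-Q_t\|_\infty^2+\theta\|R_t-R_{t-1}\|_\infty.
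\]

\emph{Step 2: the error terms.} By \eqref{eq:slow} and $\|Q_t-Q_{t-1}\|_\infty\le e_t+e_{t-1}$, the first two terms of $\mathcal E_t$ are $O(\omega^2)\kappa_t$. The third vanishes unless $\kappa_t<40\theta\alpha H$. In that case it is $O(\theta\eta H^2\kappa_t^2)=O(\omega^6H\tau)\kappa_t$.

The fourth term is at most $\kappa_t/10$ before $R_t$ switches to $Q^\star$, and it is zero after the switch. At the switch itself, its contribution to \eqref{eq:step} is $\alpha\theta e_{t-1}=O(\omega^3)\kappa_t\le(o_{t-1}-o_t)\kappa_t$. So the right side of \eqref{eq:step} is at most
\begin{align*}
&(1-\alpha)(\ell-o_{t-1})\kappa_{t-1}+\alpha(\ell-\tfrac34)\kappa_{t-1}+(o_{t-1}-o_t)\kappa_t\\
&\qquad\le(\ell-o_{t-1}-\tfrac\alpha4)\kappa_{t-1}+(o_{t-1}-o_t)\kappa_t\le(\ell-o_t)\kappa_t.
\end{align*}
This proves the first part of \eqref{eq:ind1}.

\emph{Step 3: removing $F_t$.} We have $F_t\le f_t-V^\star+O(H\kappa_t)$. By \eqref{eq:boundary},
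\[
\theta\alpha F_t\le\theta\tau K_t+O(\theta\tau)(m_t^\nu+n_t+n_{t-1})+O(\theta\omega)\kappa_t
\le\tfrac\tau2K_t+\tfrac\tau8(m_t^\nu+n_t+n_{t-1})+\tfrac14\kappa_t.
\]
Adding this to \eqref{eq:step} and using Step 2 proves the second part of \eqref{eq:ind1}.

The value bound follows from that inequality and its mirror. Adding the two gives $\frac12\KL{\zeta^\star}{\zeta_t}+8n_t\le2H\kappa_t/\tau$. By (F2)--(F4),
\[
\KL{\zeta^\star}{\bar\zeta_t}\le2\KL{\zeta^\star}{\zeta_t}+10n_t\le8H\kappa_t/\tau.
\]
At $t=0$ both divergences are at most $L\le1/\tau$. Lemma~\ref{lem:gap} finishes the proof.
\end{proof}

\section{Analysis of Algorithm 2}

Put $\eta_t=\alpha_t/\tau_t$ and $\sigma_t=\tau_t-\tau=\kappa_t/(4L)$. Since $L\tau_t\le3$, the schedule satisfies
\begin{equation}\label{eq:params}
\delta_t\le3c,\qquad\eta_t^2H^2\delta_t=c^5,\qquad\tau_t\le2H\delta_t/c,\qquad\alpha_t\kappa_t/4=c\,\sigma_t\delta_t.
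\end{equation}
At a fixed state, let $\|y\|_\pi^2=\sum_i\pi_iy_i^2$ for vectors and $\|A\|_\pi^2=\sum_{a,b}p_aq_bA_{ab}^2$ for matrices. Define
\begin{gather*}
K_\mu=\KL{\mu^\star}\mu+\KL{\mu^\star}p,\qquad K_\nu=\KL{\nu^\star}\nu+\KL{\nu^\star}q,\\
E=\max\Big\{V^\star-V+\frac{\tau_t}2K_\mu,\ V-V^\star+\frac{\tau_t}2K_\nu\Big\},\qquad
\Phi=\frac{c^3}{H^2}\|Q-M\|_\pi^2.
\end{gather*}
We show that, at every iteration and every state,
\begin{equation}\label{eq:inv}
0<\zeta\le9\pi,\qquad E+\sigma_t\Phi\le\ell\kappa_t.
\end{equation}
If \eqref{eq:inv} holds at all states, then $|V-V^\star|\le\ell\kappa_t$ and $|V|\le10\ell$. Since $\|M\|_\infty\le10H$ by construction, \eqref{eq:ell} then gives
\begin{equation}\label{eq:conseq}
\|Q\|_\infty\le10H,\qquad\|Q-Q^\star\|_\infty\le(\ell-1)\kappa_t,\qquad\Phi\le400c^3\le1.
\end{equation}

\paragraph{Key lemmas.} Both lemmas assume \eqref{eq:inv} at iteration $t$.

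\begin{lemma}[Progress or learning]\label{lem:predict}
The prediction $\bar\zeta$ is a positive policy pair. If the step is accepted, then
\[
\KL{\bar\zeta}{\zeta'}-(1-\beta)\KL{\bar\zeta}\zeta\le-D/12,\qquad\|\zeta'-\zeta\|_1\le1/2.
\]
If it is rejected, then $D>0$ and $\|Q-M^+\|_\pi^2\le\|Q-M\|_\pi^2-H^2\delta_t/c^3$.
\end{lemma}

\begin{lemma}[Anchor movement]\label{lem:anchor}
Let $\xi_j=Z_2^j-1\ge0$ for $j\in\{\mu,\nu\}$, and let $\xi=\xi_\mu+\xi_\nu$. Then
\[
0<\zeta^+\le9\pi^+,\qquad\sum_i(\pi_i^+-\pi_i)_+\le\xi+\beta,\qquad-1\le\log(Z_1^jZ_2^j)\le-3\xi_j.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bound in Theorem~\ref{thm:epi}]
At $t=0$ we have $E\le2\ell+3$ and $\sigma_0\Phi\le2$, so \eqref{eq:inv} holds. Assume it at iteration $t$. Let $I=1$ if the step at our state is accepted, and $I=0$ otherwise.

\emph{Step 1: policies and values.} The factors $\phi$ cancel in the product $\mu^+p^+$, so
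\[
K_\mu^+=\KL{\mu^\star}{\mu'}+\KL{\mu^\star}{p'}+\log(Z_1^\mu Z_2^\mu).
\]
Apply (F1) to the first term and convexity to the second:
\[
\tau_tK_\mu^+\le(1-\tfrac\beta2)\tau_tK_\mu-\beta\big[\mu^{\star\top}Q\bar\nu+\tau_t\cH(\mu^\star)\big]+\tau_t\log(Z_0^\mu Z_1^\mu Z_2^\mu).
\]
We have $f(Q^\star,\mu^\star,\bar\nu)\ge V^\star$ and $\tau_t\ge\tau$. By \eqref{eq:conseq}, the bracket is therefore at least $V^\star+\tau\cH(\bar\nu)-(\ell-1)\kappa_t$. The min player is symmetric, so
\begin{align*}
\tau_tK_\mu^+&\le(1-\tfrac\beta2)\tau_tK_\mu-\beta V^\star+\beta(\ell-1)\kappa_t+S_\mu,\\
\tau_tK_\nu^+&\le(1-\tfrac\beta2)\tau_tK_\nu+\beta V^\star+\beta(\ell-1)\kappa_t+S_\nu.
\end{align*}
The definition of $V^+$ and $\tau_{t+1}\le\tau_t$ give
\[
E^+\le(1-\tfrac\beta2)E+\tfrac\beta2(\ell-1)\kappa_t+\tfrac14(S_\mu+S_\nu).
\]
Next apply (F1) at $\bar\mu$ and $\bar\nu$. The bilinear terms cancel, leaving
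\[
\log(Z_0^\mu Z_0^\nu)=\beta\big[\cH(\bar\mu)+\cH(\bar\nu)\big]+\KL{\bar\zeta}{\zeta'}-(1-\beta)\KL{\bar\zeta}\zeta.
\]
Both sides vanish after a rejection. By the two lemmas, $S_\mu+S_\nu\le\beta\sigma_tL-\tau_t(ID/12+3\xi)$. Since $\tau_t\ge\sigma_t$,
\begin{equation}\label{eq:E}
E^+\le(1-\tfrac\beta2)E+\tfrac\beta2(\ell-\tfrac78)\kappa_t-\sigma_t\Big(\frac{ID}{48}+\frac{3\xi}4\Big).
\end{equation}

\emph{Step 2: the surrogate.} Since $1\le\sum\mu^{1-\beta}\le|\cA|^\beta$, we have $\tau_t|\log Z_0^\mu|\le\beta(10H+3)$, and likewise for $\nu$. By Lemma~\ref{lem:anchor} and \eqref{eq:params}, at every state
\[
|V^+-V|=O(\alpha_tH+\tau_t)=O(H\delta_t/c).
\]
The same bound therefore holds for $\|Q^+-Q\|_\infty$.

Now change $M$, $\pi$ and $Q$ in $\Phi$, in that order. By Lemma~\ref{lem:predict}, changing $M$ lowers $\Phi$ by at least $(1-I)\delta_t$. Since $\|Q-M^+\|_\infty\le20H$, Lemma~\ref{lem:anchor} shows that changing $\pi$ adds at most $400c^3(\xi+\beta)$. Changing $Q$ adds $O(c^2\delta_t)$, because $\delta_t/c\le3$. As $\beta\le c\delta_t$,
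\begin{equation}\label{eq:Phi}
\Phi^+\le\Phi-(1-I)\delta_t+400c^3\xi+O(c^2)\delta_t.
\end{equation}

\emph{Step 3: every iteration makes progress.} Add $\sigma_t$ times \eqref{eq:Phi} to \eqref{eq:E}. The net coefficient of $\xi$ is negative. Using $\sigma_{t+1}\le\sigma_t$, $\sigma_t\Phi\le\kappa_t/4$ and \eqref{eq:inv}, we obtain
\[
E^++\sigma_{t+1}\Phi^+\le\ell\kappa_t-\Big[\frac{\beta\kappa_t}4+\frac{\sigma_tID}{48}+\sigma_t(1-I)\delta_t\Big]+O(c^2)\sigma_t\delta_t.
\]
The step is accepted with $\beta=\alpha_t$, accepted with $D\ge\delta_t/2$, or rejected. By \eqref{eq:params}, the bracket is at least $c\sigma_t\delta_t$ in each case, provided $c\le1/96$. So, for small $c$,
\[
E^++\sigma_{t+1}\Phi^+\le\ell\kappa_t-\frac c2\sigma_t\delta_t=\ell\kappa_t-\frac{\alpha_t\kappa_t}8\le\ell\kappa_{t+1}.
\]
Together with Lemma~\ref{lem:anchor}, this proves \eqref{eq:inv} at $t+1$.

Finally, $\tau_t\ge\tau$ implies $\kappa_t\le8(1-\rho)^t$, which gives the value bound. Adding the two expressions in $E$ gives $\KL{\zeta^\star}{\zeta_t}\le4H\kappa_t/\tau$. Lemma~\ref{lem:gap} then bounds the gap.
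\end{proof}

\section{Proof of key lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:gap}}

Fix a state. The saddle point satisfies $\tau\log\zeta^\star\equiv J_{Q^\star}\zeta^\star$. Hence $\tau\|\log\zeta^\star\|_\infty\le4H+1$, and for every distribution $x$,
\[
f(Q^\star,x,\nu)-V^\star=(x-\mu^\star)^\top Q^\star(\nu-\nu^\star)-\tau\KL x{\mu^\star}+\tau\KL\nu{\nu^\star}.
\]
By the Pinsker and Young inequalities, the first two terms total at most $(4H^2/\tau)\KL{\nu^\star}\nu$. For the last term we use
\[
k\log k-k+1\le\big(1+(\log k)_+\big)(k-1-\log k)\qquad(k>0).
\]
For $k\le1$ this follows by comparing second derivatives. For $k\ge1$ it is equivalent to $k\ge1+\log k+\frac12\log^2k$. Taking $k=\nu/\nu^\star$ and averaging over $\nu^\star$ gives $\tau\KL\nu{\nu^\star}\le6H\,\KL{\nu^\star}\nu$.

Thus $f(Q^\star,x,\nu)-V^\star\le(10H^2/\tau)\KL{\nu^\star}\nu$ at every state. For any policy $\mu'$, the Bellman equation gives
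\[
V_\tau^{\mu',\nu}-V^\star=\sum_{k\ge0}(P^{\mu',\nu})^k\big[f(Q^\star,\mu',\nu)-V^\star\big]\le\frac{10H^3}\tau\max_s\KL{\nu^\star(s)}{\nu(s)}.
\]
Add the corresponding bound for the other player.\qed

\subsection{Proof of Lemma~\ref{lem:regret}}

By (F3), $\|g_t-g_{t-1}\|_\infty\le4H\sqrt{m_t}+\|Q_t-Q_{t-1}\|_\infty$, which gives \eqref{eq:n}. Apply (F1) to the update of $\nu_t$ at $\bar\nu_t$ and at $\nu^\star$, and subtract:
\[
\eta\big[f_t-f(Q_t,\bar\mu_t,\nu^\star)\big]=(1-\alpha)K_{t-1}-K_t+\KL{\bar\nu_t}{\nu_t}-(1-\alpha)\KL{\bar\nu_t}{\nu_{t-1}}.
\]
The saddle property gives $f(Q_t,\bar\mu_t,\nu^\star)\le V^\star+e_t$. By (F2), $\hel^2(\bar\nu_t,\nu_t)\le\KL{\bar\nu_t}{\nu_t}\le n_t$. The triangle inequality for $\hel$ then gives $\KL{\bar\nu_t}{\nu_{t-1}}\ge m_t^\nu/2-n_{t-1}$. This proves \eqref{eq:regret}. Finally, (F3) and (F4) give
\[
K_{t-1}\le2K_t+5\hel^2(\nu_t,\nu_{t-1})\le2K_t+15(n_t+m_t^\nu+n_{t-1}).
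\]
Substituting this into \eqref{eq:regret} proves \eqref{eq:boundary}.\qed

\subsection{Proof of Lemma~\ref{lem:balance}}

The updates imply $\log\bar\zeta_t\equiv(1-\alpha)\log\bar\zeta_{t-1}+\eta g_t+\psi$, where
\[
\psi=(1-\alpha)\eta(g_{t-1}-g_{t-2})-\eta(g_t-g_{t-1}),\qquad\|\psi\|_\infty\le\sqrt{n_t}+\sqrt{n_{t-1}}.
\]
Apply (F1) at $\bar\mu_{t-1}$ and at $\bar\mu_t$, and subtract:
\begin{align*}
\eta\big[f_t-f(Q_t,\bar\mu_{t-1},\bar\nu_t)\big]
&=\KL{\bar\mu_{t-1}}{\bar\mu_t}+(1-\alpha)\KL{\bar\mu_t}{\bar\mu_{t-1}}-\langle\bar\mu_t-\bar\mu_{t-1},\psi_\mu\rangle\\
&\ge m_t^\mu-2\sqrt{m_t}\,\|\psi\|_\infty.
\end{align*}
For the min player the signs reverse, and the upper bound in (F3) gives
\[
\eta\big[f_t-f(Q_t,\bar\mu_t,\bar\nu_{t-1})\big]\ge-10m_t^\nu-2\sqrt{m_t}\,\|\psi\|_\infty.
\]
The two left sides add up to
\[
\eta\big[f_t-f(Q_t,\bar\zeta_{t-1})\big]+\eta(\bar\mu_t-\bar\mu_{t-1})^\top Q_t(\bar\nu_t-\bar\nu_{t-1}),
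\]
and the last term is at most $4\omega m_t$. Replacing $Q_t$ by $R$ throughout the first term changes that term by at most $4\eta\|R-Q_t\|_\infty\sqrt{m_t}$. Since $m_t^\mu-10m_t^\nu=m_t-11m_t^\nu$, Young's inequality completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:predict}}

\paragraph{The prediction is a policy pair.} By Cauchy--Schwarz, $\|z\|_1\le\sqrt{2D}+D\le3\sqrt D$. Since $D\le\delta_t$, \eqref{eq:params} gives
\begin{equation}\label{eq:small}
\eta_t\|J_Az\|_\infty\le60c^{5/2}\le c^2\qquad\text{whenever }\|A\|_\infty\le20H.
\end{equation}
Put $k=\frac\beta{\tau_t}J_Mz$. Then $d=\Pi_w(u+k)$ and $\|d\|_\infty\le2(c+c^2)\le3c$. So $\bar\zeta=w(1+d)$ is positive, and each of its blocks sums to one.

Split $z=z'+z''$, where $z'=\min\{z,\zeta\}$ and $z''=(z-\zeta)_+$. Positivity of $\bar\zeta$ gives
\begin{equation}\label{eq:split}
D=\sum_i(z_i')^2/\zeta_i+\|z''\|_1,\qquad\bar\zeta\le18\pi+z'',\qquad\|v\|_\pi^2\le9D.
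\end{equation}

\paragraph{Accepted steps.} The inequality $(1+x)\log(1+x)-x\ge\frac13\min\{x^2,|x|\}$ holds for $x>-1$. It gives $\KL{\bar\zeta}\zeta\ge D/3$. Since $\beta\le1/4$, the first claim follows from the acceptance test. By Pinsker's inequality, $\|\zeta'-\zeta\|_1\le\sqrt D+3\sqrt D\le1/2$.

\paragraph{The linearization error.} Let $\lambda=d-\log(1+d)$, so that $0\le\lambda\le d^2\le9c^2$. Then $\bar\zeta\propto\tilde\zeta\exp(k-\lambda)$. Both pairs are normalized, so $\|\log(\bar\zeta/\tilde\zeta)\|_\infty\le20c^2\le c$.

We claim that each entry of $w^\circ=\tilde\zeta\exp(-u)$ lies between the corresponding entries of $\zeta$ and $\bar\zeta$. If $|\log(\tilde\zeta_i/\zeta_i)|\le c$, then $w_i^\circ=\zeta_i$. If $\log(\tilde\zeta_i/\zeta_i)>c$, then $\zeta_i\le w_i^\circ=\tilde\zeta_i\exp(-c)\le\bar\zeta_i$. The remaining case is symmetric. Consequently,
\[
\big\|\sqrt{\bar\zeta}-\sqrt{w^\circ}\big\|_2^2\le\big\|\sqrt{\bar\zeta}-\sqrt\zeta\big\|_2^2\le D.
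\]
In each block, $\sqrt w$ is the unit vector closest to $\sqrt{w^\circ}$. Hence $\|\sqrt{\bar\zeta}-\sqrt w\|_2\le2\sqrt D$. Since $|\sqrt{1+d}-1|\ge|d|/3$, we get $\sum wd^2\le36D$. It follows that $\sum\bar\zeta\lambda^2=O(c^2)D$.

\paragraph{Rejection reveals a large residual.} Before any reset,
\[
\zeta'\propto\tilde\zeta\exp\Big(\frac\beta{\tau_t}J_Qz\Big)\propto\bar\zeta\exp\Big(\lambda+\frac\beta{\tau_t}J_{Q-M}z\Big).
\]
The entries of $J_{Q-M}z$ and $y$ agree up to sign. So (F2), \eqref{eq:small} and \eqref{eq:split} give
\[
\KL{\bar\zeta}{\zeta'}\le2\sum\bar\zeta\lambda^2+2\eta_t^2\sum\bar\zeta y^2\le O(c^2)D+36\eta_t^2\|y\|_\pi^2.
\]
If $D=0$, then $y=0$ and the step is accepted. A rejection therefore implies, for small $c$,
\begin{equation}\label{eq:residual}
D>0,\qquad\eta_t^2\|y\|_\pi^2\ge D/250.
\end{equation}

\paragraph{The surrogate improves.} Let $X=Q-M$, $G=y_\mu v_\nu^\top+v_\mu y_\nu^\top$ and $y''=(Xz_\nu'',X^\top z_\mu'')$. By \eqref{eq:split} and \eqref{eq:params},
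\[
\eta_t\|y''\|_\pi\le20\eta_tHD\le20c^{5/2}\sqrt D.
\]
With \eqref{eq:residual}, this gives $\|y''\|_\pi\le\|y\|_\pi/4$. Since $\pi v=z'$,
\[
\langle X,G\rangle_\pi=\langle y,y-y''\rangle_\pi\ge\tfrac34\|y\|_\pi^2,\qquad
\|G\|_\pi^2\le\|y\|_\pi^2\|v\|_\pi^2\le9D\|y\|_\pi^2.
\]
Because $\|Q\|_\infty\le10H$, clipping does not increase any entrywise error. Therefore
\[
\|Q-M^+\|_\pi^2\le\Big\|X-\frac G{9D}\Big\|_\pi^2\le\|X\|_\pi^2-\frac{\|y\|_\pi^2}{18D}\le\|X\|_\pi^2-\frac{H^2\delta_t}{4500\,c^5}.
\]
The last step uses \eqref{eq:residual} and \eqref{eq:params}. The claim follows once $c^2\le1/4500$.\qed

\subsection{Proof of Lemma~\ref{lem:anchor}}

Consider the max player and drop the superscript on $Z_1,Z_2$. We have $p'\ge\mu/9$. Also $\|\mu'-\mu\|_1\le1/2$, whether or not the step is accepted. Hence
\[
Z_1=\sum\min\big\{\mu',2\sqrt{\mu'p'}\big\}\ge\tfrac23\sum\min\{\mu',\mu\}\ge\tfrac12.
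\]
Wherever $\phi>1$, we have $\mu'=4p'\phi^2$. Therefore
\[
1-Z_1=4\sum p'\phi(\phi-1)\ge4\sum p'(\phi-1)=4\xi_\mu.
\]
It follows that $\xi_\mu\le1/8$ and $-\log2\le\log(Z_1Z_2)\le Z_1+Z_2-2\le-3\xi_\mu$. Moreover,
\[
\frac{\mu^+}{p^+}=\frac{\mu'}{p'\phi^2}\cdot\frac{Z_2}{Z_1}\le4\cdot\frac{9/8}{1/2}=9.
\]
Finally, $p^+\le p'\phi\le p+\frac\beta2\mu+p'(\phi-1)$, so $\sum(p^+-p)_+\le\beta/2+\xi_\mu$. The argument for the min player is the same.\qed

\section{Proof of the lower bounds}

\paragraph{Proposition~\ref{prop:lower}(a).} Take one state, one action per player, and reward $1$. Then $V_0=0$, $V^\star=H$ and $V_t=(1-\alpha)V_{t-1}+\alpha(1+\gamma V_{t-1})$. This gives the stated formula.

\paragraph{Proposition~\ref{prop:lower}(b).} Give each player two actions. Take two absorbing states with constant rewards $1$ and $0$. At a third state the reward is $0$, and play moves to the first absorbing state if the actions match and to the second otherwise. At that state $Q^\star$ is $\gamma H$ times the identity, and the QRE is uniform.

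Keep the absorbing states at equilibrium and perturb the policies at the third state. Put $x=\log\frac{\mu(1)}{\mu(2)}+\mathrm i\log\frac{\nu(1)}{\nu(2)}$, define $\bar x$ likewise, and let $k=\eta\gamma H/2$. The linearized updates are
\[
x_t=(1-\alpha)x_{t-1}-\mathrm ik\bar x_t,\qquad\bar x_{t+1}=(1-\alpha)x_t-\mathrm ik\bar x_t.
\]
The map $(x_{t-1},\bar x_t)\mapsto(x_t,\bar x_{t+1})$ has trace $1-\alpha-\mathrm ik(2-\alpha)$. Its modulus is at least $k>2$, so an eigenvalue lies outside the unit disc.

\paragraph{Proposition~\ref{prop:lower}(c) and its episodic version.} Kornowski and Shamir \cite[Section 6.1]{ks} prove the following. Suppose a deterministic algorithm accesses $A\in[-1,1]^{m\times n}$ through queries $(x,y)\mapsto(Ay,A^\top x)$, where $m,n$ are sufficiently large polynomials in $1/\epsilon'$. Then it needs $\widetilde\Omega(\epsilon'^{-2/3})$ queries to guarantee an $\epsilon'$-approximate equilibrium.

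Take one state and $r(a,b)=(1+A_{ab})/2$. Each first-order query is simulated by one query to $A$, and $\Gap_0$ equals $H/2$ times the duality gap in $A$. Setting $\epsilon'=2\epsilon/H$ proves (c).

In the episodic setting with $H\ge2$, give reward $0$ at the first step. Then move to an absorbing state of reward $1$ with probability $(1+A_{ab})/2$, and to an absorbing state of reward $0$ otherwise. Only the initial state at the first step depends on $A$, so each query again costs one query to $A$. The gap is $(H-1)/2$ times the duality gap in $A$. For $H=1$, use $r=(1+A)/2$.\qed

\end{document}
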